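# Separation of closed signed tropical convex sets, and the Carathéodory, Helly and Radon numbers of TC-convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loho and Skomra proved that the TC-convex hull of finitely many signed tropical points is an intersection of closed tropical halfspaces. They conjectured the same for every closed TC-convex set. We prove this conjecture: for an arbitrary set $X$, the closed halfspaces containing $X$ intersect in the closure of its TC-convex hull. We also answer their question on the Carathéodory number in dimension $d$. It was known to lie between $2^d$ and $d2^d+1$, and we show that it equals $2^d$. Finally, we show that the Helly number is $2^d$ and the Radon number is $2^d+1$.

## 1. Introduction

### 1.1 Setting

We identify the signed tropical numbers $\mathbb T_\pm$ with $\mathbb R$ through the signed logarithm, which is an order-preserving homeomorphism. Tropical multiplication becomes ordinary multiplication. The *left sum* of [LS] becomes
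$$s\lhd t=\begin{cases}s&\text{if }|s|\ge |t|,\\ t&\text{otherwise.}\end{cases}$$
For vectors, left sums, products, inequalities, moduli $|x|$ and the parts $x^\pm=\max(\pm x,0)$ are taken coordinatewise. For $a\in\mathbb R^n$ put
$$H(a)=\{x\in\mathbb R^n:\ \max_i (a_ix_i)^+\ge \max_i (a_ix_i)^-\}.$$
For $x\in\mathbb R^d$ write $\hat x=(1,x)$, with coordinates indexed by $0,\dots,d$. A *closed halfspace* is a set $\{x\in\mathbb R^d:\hat x\in H(a)\}$ with $(a_1,\dots,a_d)\ne0$.

A set $C\subseteq\mathbb R^d$ is *TC-convex* if, for any two of its points, it contains the intersection of all closed halfspaces containing both. By [LS, Proposition 3.14], this is equivalent to the following two conditions, which we use as the working definition.

- **(C1)** If $x,y\in C$, $\lambda,\mu\ge0$ and $\max(\lambda,\mu)=1$, then $\lambda x\lhd\mu y\in C$.
- **(C2)** If two points of $C$ differ only in the sign of one coordinate, then $C$ contains the ordinary segment between them.

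A *TC-cone* is a set that contains $0$, satisfies (C2), and is closed under left sums and nonnegative scaling. We write $\operatorname{conv}X$ and $\operatorname{cone}X$ for the smallest TC-convex set and the smallest TC-cone containing $X$. We write $X^{\circ\circ}$ for the intersection of all sets $H(a)$ containing $X$.

### 1.2 Previous results

Inside the nonnegative orthant, separation of closed tropically convex sets by closed halfspaces is classical; see [CGQS] and its references. Gaubert and Katz [GK] characterised the polars of sets of nonnegative vectors. Akian, Allamigeon, Gaubert and Sergeev [AAGS] gave the signed version, which describes the intersections of sets $H(a)$ with $a\ge 0$.

Without sign restrictions, the best results I know are those of Loho and Skomra. They proved that the following sets are intersections of closed halfspaces:

- finitely generated TC-convex sets and cones [LS, Theorems 6.3, 6.5 and 6.6];
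- closures of TO-convex sets, that is, of convex sets in the stronger sense of Loho and Végh [LV] ([LS, Corollary 6.2]);
- signed valuations of closed convex semialgebraic sets [LS, Theorem 5.4].

They conjectured this for all closed TC-convex sets [LS, Conjecture 8.1]. They also asked for a more constructive proof of the finite case [LS, Question 8.2].

They showed that the Carathéodory number lies between $2^d$ and $d2^d+1$ and asked for its value [LS, Proposition 3.24, Example 3.25, Question 8.3]. I know of no earlier determination of the Helly or Radon number. Applying the unsigned theorems (see [GM]) in each orthant gives the upper bounds $(d+1)2^d$ and $(d+1)2^d+1$. The theorems of Maxwell and Smith [MS] concern a generalisation of TO-convexity, whose hulls are larger.

### 1.3 New results

Let $d\ge1$.

**Theorem A.** *For every $X\subseteq\mathbb R^n$ we have $X^{\circ\circ}=\overline{\operatorname{cone}X}$. For every $X\subseteq\mathbb R^d$, the intersection of the closed halfspaces containing $X$ is $\overline{\operatorname{conv}X}$. If $X$ is finite, the closures can be omitted.*

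*In particular, a set is an intersection of closed halfspaces if and only if it is closed and TC-convex.*

This proves the conjecture and contains [LS, Theorem 6.3]. The proof does not use Puiseux series, hemispaces or Zorn's lemma.

**Theorem B.** *If $X\subseteq\mathbb R^d$ and $z\in\operatorname{conv}X$, then $z\in\operatorname{conv}X'$ for some $X'\subseteq X$ with $|X'|\le 2^d$.*

**Theorem C.** *Any $2^d+1$ points of $\mathbb R^d$, not necessarily distinct, can be partitioned into two parts whose TC-convex hulls meet. A finite family of TC-convex sets has a common point if every subfamily of at most $2^d$ sets has one.*

All three numbers are best possible (Section 7). In particular, every infeasible finite system of closed signed tropical linear inequalities in $d$ variables has an infeasible subsystem of size at most $2^d$.

## 2. An orthant criterion

The following facts are immediate from the definition of $\lhd$.

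- **(F1)** The left sum is associative, with neutral element $0$. In each coordinate, a left sum equals its first term of largest modulus. Moreover $|x\lhd y|=\max(|x|,|y|)$, and $a(x\lhd y)=ax\lhd ay$ for all $a\in\mathbb R^n$.
- **(F2)** The map $(s,t)\mapsto s\lhd t$ is nondecreasing in each argument.
- **(F3)** This map is continuous at $(s,t)$, and $s\lhd t=t\lhd s$, unless $s=-t\neq0$.

**Lemma 1.** *Each $H(a)$ is a closed TC-cone.*

*Proof.* Closedness and invariance under scaling are clear. The map $x\mapsto ax$ commutes with $\lhd$ and with sign changes, so it suffices to treat $a=\mathbf 1=(1,\dots,1)$. We have
$$H(\mathbf 1)=\{x:\max_i x_i+\min_i x_i\ge0\}=\{x: x_i=\|x\|_\infty\text{ for some }i\}.$$
The first description shows that this set is upward closed, which gives (C2). The second shows that it is closed under $\lhd$: use the index $i$ of $x$ if $\|x\|_\infty\ge\|y\|_\infty$, and that of $y$ otherwise. ∎

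If $K\subseteq\mathbb R^{d+1}$ is a TC-cone, then $\{x:\hat x\in K\}$ is TC-convex. If $C$ is TC-convex, then $\{0\}\cup\{t\hat x:t>0,\ x\in C\}$ is a TC-cone. Hence, with $\hat X=\{\hat x:x\in X\}$,
$$\operatorname{cone}\hat X=\{0\}\cup\{t\hat x:\ t>0,\ x\in\operatorname{conv}X\}.\tag{1}$$

For $X\subseteq\mathbb R^n$, let $L(X)$ be the set of finite left sums of nonnegative multiples of points of $X$, including the empty sum $0$.

**Lemma 2 (equalising moduli).** *Let $z\in\mathbb R^n$ and $\varepsilon\ge0$. Suppose that for each $\sigma\in\{\pm1\}^n$ there is $w^\sigma\in L(X)$ with*
$$\sigma w^\sigma\ge\sigma z-\varepsilon\mathbf 1.\tag{2}$$
*Then these points can be chosen so that $|w^\sigma|$ does not depend on $\sigma$.*

*Proof.* Suppose that $|w^\sigma|$ does not depend on $\sigma_1,\dots,\sigma_{i-1}$. We remove the dependence on $\sigma_i$ as well; doing so for $i=1,\dots,n$ proves the lemma.

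Fix $\sigma_{i+1},\dots,\sigma_n$. For $\rho=(\sigma_1,\dots,\sigma_{i-1})$, let $x^\rho$ and $y^\rho$ be the points $w^\sigma$ with $\sigma_i=1$ and $\sigma_i=-1$ respectively. Put
$$\alpha=\min_\rho x^\rho_i\ge z_i-\varepsilon,\qquad \beta=\max_\rho y_i^\rho\le z_i+\varepsilon .$$
We claim that there are $\lambda,\mu\ge0$ with $\max(\lambda,\mu)=1$ such that
$$\lambda\alpha\lhd\mu\beta\ge z_i-\varepsilon,\qquad \mu\beta\lhd\lambda\alpha\le z_i+\varepsilon.\tag{3}$$
If $\alpha\le\beta$, take $(\lambda,\mu)=(1,0)$. Otherwise choose $c\in[\beta,\alpha]$ with $|c-z_i|\le\varepsilon$. It suffices to achieve
$$\mu\beta\lhd\lambda\alpha\le c\le\lambda\alpha\lhd\mu\beta .$$
By the symmetry $(\alpha,\beta,c,\lambda,\mu)\mapsto(-\beta,-\alpha,-c,\mu,\lambda)$ we may assume $c\ge0$. If $|\beta|\le c$, choose $\mu=1$ and $\lambda\alpha=c$. If $\beta<-c$, choose the weights so that $\lambda\alpha=\mu|\beta|=\min(\alpha,|\beta|)$, which is at least $c$. This proves the claim.

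Replace $x^\rho$ and $y^\rho$ by $\lambda x^\rho\lhd\mu y^\rho$ and $\mu y^\rho\lhd\lambda x^\rho$ respectively. Both have modulus $\max(\lambda|x^\rho|,\mu|y^\rho|)$, which does not depend on $\rho$. In coordinate $i$, inequality (2) follows from (3) and (F2). In any other coordinate, $x^\rho$ and $y^\rho$ satisfy the same one-sided bound. That bound is preserved by (F2), since $\lambda t\lhd\mu t=\mu t\lhd\lambda t=t$ for all real $t$. ∎

For $m\ge|z|$, let
$$\operatorname{Box}(z,m)=\{y:\ |y|\le m,\ \ y_i=z_i\text{ whenever }|z_i|=m_i\}.$$
This is the smallest face of the box $[-m,m]$ containing $z$. A TC-cone containing its vertices contains all of it, by applying (C2) one coordinate at a time.

**Proposition 3.** *For $X\subseteq\mathbb R^n$ and $z\in\mathbb R^n$, the following are equivalent.*

1. *$z\in\operatorname{cone}X$.*
2. *For each $\sigma\in\{\pm1\}^n$ there is $w^\sigma\in L(X)$ with $\sigma w^\sigma\ge\sigma z$.*
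3. *For some $m\ge|z|$, all vertices of $\operatorname{Box}(z,m)$ lie in $L(X)$.*

The equivalence of 1 and 3 is a form of [LS, Proposition 3.21]. Condition 2 resembles [LS, Corollary 3.18], but here the points $w^\sigma$ may use unrelated weights.

*Proof.* $1\Rightarrow2$. Put
$$D_\sigma=\{y:\ \sigma y\le\sigma w\text{ for some }w\in L(X)\}.$$
This set contains $X$ and $0$. By (F1) and (F2) it is closed under scaling and left sums. It satisfies (C2), because every point $y$ of an axis-parallel segment satisfies $\sigma y\le\sigma v$ for one of the endpoints $v$. So $D_\sigma$ is a TC-cone, and $z\in D_\sigma$.

$2\Rightarrow3$. By Lemma 2 we may assume $|w^\sigma|=m$ for all $\sigma$. Choosing $\sigma$ with $\sigma z=|z|$ shows $m\ge|z|$. If $|z_i|<m_i$, then $\sigma_iw_i^\sigma>-m_i$, so $w^\sigma_i=\sigma_im_i$. If $|z_i|=m_i$ and $\sigma_iz_i\ge0$, then $w_i^\sigma=z_i$. Thus every vertex of $\operatorname{Box}(z,m)$ is some $w^\sigma$.

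$3\Rightarrow1$. This follows from $L(X)\subseteq\operatorname{cone}X$ and the remark before the proposition. ∎

## 3. Proof of Theorem A

The first step uses only normals from a single orthant. It is a variant of the situation in [GK] and [AAGS], and we give a direct proof.

**Lemma 4.** *If $z\in X^{\circ\circ}$, then for all $\sigma\in\{\pm1\}^n$ and $\varepsilon>0$ there is $w\in L(X)$ with $\sigma w\ge\sigma z-\varepsilon\mathbf 1$.*

*Proof.* After changing signs of coordinates, assume $\sigma=\mathbf 1$. We may also assume that $\varepsilon$ is smaller than every positive coordinate of $z$. Let $D=D_{\mathbf 1}$ be the TC-cone from the previous proof, and put
$$u=z^-+\varepsilon\mathbf 1,\qquad W=\{x\in D:x\ge-u\}.$$
Then $-u\in W$, and $W$ is closed under $\lhd$. Define
$$b_i=\sup_{x\in W}|x_i|\in[u_i,\infty],\qquad a_i=1/b_i,\qquad \nu(v)=\max_i a_iv_i\quad(v\ge0),$$
where $1/\infty=0$. If $\nu(v)<1$, then $v_i<b_i$ for all $i$. Taking a left sum of $n$ suitable elements of $W$ therefore gives
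$$\nu(v)<1\ \Longrightarrow\ |x|\ge v\text{ for some }x\in W.\tag{4}$$

We claim that $\nu(y^+)\le\nu(y^-)$ for all $y\in D$. Otherwise, after scaling, some $y\in D$ has $\nu(y^-)<1<\nu(y^+)$. By (4), choose $x\in W$ with $|x|\ge y^-$. If $|y_i|>|x_i|$, then $y_i$ must be positive. So each coordinate of $x\lhd y$ either equals $x_i$ or is positive, and hence $x\lhd y\in W$. Then $|y|\le|x\lhd y|\le b$, contradicting $\nu(y^+)>1$.

The claim says that $D\subseteq H(-a)$. Since $X\subseteq D$ and $z\in X^{\circ\circ}$, we get $\nu(z^+)\le\nu(z^-)$. Also $\nu(z^-)<1$, because $z_i^-<u_i\le b_i$. By (4) there is $x\in W$ with $|x|\ge z^+$.

If $z_i\le0$, then $x_i\ge-u_i=z_i-\varepsilon$. If $z_i>0$, then $x_i\ge-\varepsilon$ and $|x_i|\ge z_i>\varepsilon$, so $x_i\ge z_i$. Finally, $x\le w$ for some $w\in L(X)$. ∎

The points given by Lemma 4 may escape to infinity as $\varepsilon\to0$. Lemma 2 lets us handle this case.

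**Proposition 5.** *If $X\subseteq\mathbb R^n$ is finite, or is a closed TC-cone, then $X^{\circ\circ}=\operatorname{cone}X$.*

*Proof.* **Step 1: $L(X)$ is closed.** For a closed TC-cone, $L(X)=X$. Let $X$ be finite, and let $w^k\in L(X)$ converge to $w$.

If a point of $X$ occurs several times in a left sum, only its first occurrence of largest weight matters. Passing to a subsequence, we may therefore write $w^k=\lambda^k_1x^1\lhd\dots\lhd\lambda_N^kx^N$ for a fixed enumeration of $X\setminus\{0\}$. The weights are bounded, since $\lambda_j^k|x^j|\le|w^k|$. So we may assume that $\lambda_j^k\to\lambda_j$, and that the index $j(i)$ of the first term of largest modulus in coordinate $i$ does not depend on $k$.

Fix one $k$. Order the indices with $\lambda_j>0$ by decreasing $\lambda_j^k/\lambda_j$, breaking ties by increasing $j$. The left sum of the $\lambda_jx^j$ in this order has modulus $|w|$. If $w_i\neq0$, then $w_i=\lambda_{j(i)}x_i^{j(i)}$, and $j(i)$ comes first among the indices with $\lambda_j|x^j_i|=|w_i|$. So this left sum equals $w$.

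**Step 2: induction on $n$.** The case $n=0$ is trivial. Put $C=\operatorname{cone}X$. Lemma 1 gives $C\subseteq X^{\circ\circ}$. Let $z\in X^{\circ\circ}$. By Lemmas 4 and 2, for each $k\ge1$ there are a vector $m^k$ and points $w^{\sigma,k}\in L(X)$ with
$$|w^{\sigma,k}|=m^k,\qquad \sigma w^{\sigma,k}\ge\sigma z-\tfrac1k\mathbf 1\qquad\text{for all }\sigma .$$

If $(m^k)$ is bounded, take limits along a subsequence. By Step 1, the limits satisfy condition 2 of Proposition 3, so $z\in C$.

Otherwise pass to a subsequence along which $M_k=\|m^k\|_\infty\to\infty$ and all the points $w^{\sigma,k}/M_k$ converge. Their limits $w^\sigma\in L(X)$ have a common modulus $m\ne0$ and satisfy $\sigma w^\sigma\ge0$. Hence $w^\sigma=\sigma m$, and $[-m,m]\subseteq C$. In particular, $\pm e_i\in C$ for some unit vector $e_i$.

For $x\in C$ and $M>|x_i|$, the two points $(\pm Me_i)\lhd x$ lie in $C$. By (C2), the whole line $x+\mathbb Re_i$ lies in $C$. Thus $C=\pi^{-1}(\pi C)$, where $\pi$ deletes coordinate $i$. The set $\pi C$ is a copy of $C\cap\{x_i=0\}$, so it is a TC-cone, and it is closed if $C$ is. The induction hypothesis therefore applies to $\pi X$.

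Every $H(a)$ containing $\pi X$ pulls back to a set of the same form containing $X$. Hence
$$\pi z\in(\pi X)^{\circ\circ}=\operatorname{cone}(\pi X)\subseteq\pi C,$$
and $z\in C$. ∎

**Lemma 6.** *The closure of a TC-cone $C$ is a TC-cone.*

*Proof.* Invariance under scaling is clear. Let $x,y\in\overline C$. For $t<1$ close to $1$, no coordinate has $x_i=-ty_i\ne0$. So $x\lhd ty\in\overline C$ by (F3). As $t$ increases to $1$, this point tends to $x\lhd y$.

For (C2), let $x,y\in\overline C$ agree except that $x_i=-y_i\ne0$. Let $\delta>0$ be smaller than every nonzero $|x_j|$. Approximating and rescaling, choose $x'\in C$ with $\|x'-x\|_\infty<\delta$ and $x'_i=x_i$. For each $j\ne i$ with $x'_j\neq0$ we have $x'_j+y_j\ne0$. We can therefore choose $y'\in C$ with $\|y'-y\|_\infty<\delta$ and $y'_i=y_i$, such that $x'_j+y'_j\neq0$ for all these $j$.

By (F3), the points $x'\lhd y'$ and $y'\lhd x'$ differ only in the sign of coordinate $i$. The segment between them lies in $C$, and its endpoints are within $\delta$ of $x$ and $y$. Let $\delta\to0$. ∎

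*Proof of Theorem A.* By Lemma 1, the same sets $H(a)$ contain $X$ and $\overline{\operatorname{cone}X}$. Lemma 6 and Proposition 5 now give the conic statements.

Let $X\subseteq\mathbb R^d$ be nonempty. Every closed halfspace containing $X$ contains $\overline{\operatorname{conv}X}$. If $z\notin\overline{\operatorname{conv}X}$, then (1) gives $\hat z\notin\overline{\operatorname{cone}\hat X}$. So some $H(a)$ contains $\hat X$ but not $\hat z$. Necessarily $(a_1,\dots,a_d)\neq0$, so $a$ defines a closed halfspace containing $X$ but not $z$. For finite $X$ the same argument works without closures. For $X=\emptyset$, use the disjoint halfspaces $x_1\ge1$ and $x_1\le-1$. ∎

## 4. Sign vectors

Theorems B and C reduce to statements about *sign vectors* $s\in\{0,\pm1\}^U$ on a finite set $U$. On sign vectors, $\lhd$ is the composition operation of oriented matroid theory. Families of sign vectors may contain repetitions. We use the following terms.

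- A *tope* is an element of $\{\pm1\}^U$.
- A sign vector *extends* $s$ if it agrees with $s$ on $\operatorname{supp}s$. The topes extending $s$ form a subcube $Q(s)$.
- A vector *touches* $V\subseteq U$ if its support meets $V$.
- The *support* of a family $A$ is the union of the supports of its members. The family *covers* a set of topes if that set lies in $\bigcup_{s\in A}Q(s)$.
- A *composition* of $A$ is a left sum of all its members in some order. The empty family has composition $0$.
- $A$ *surrounds* a sign vector $p$ if $\operatorname{supp}p\subseteq\operatorname{supp}A$ and every sign vector with support $\operatorname{supp}A$ that extends $p$ is a composition of $A$.

Any left sum of members of $A$ whose support is $\operatorname{supp}A$ is a composition of $A$: delete repeated terms and append the unused members.

For $|x|\le m$, define the sign vector $\operatorname{in}_m(x)$ to have entry $\operatorname{sgn}x_i$ where $|x_i|=m_i$, and entry $0$ elsewhere. By (F1),
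$$\operatorname{in}_m(x\lhd y)=\operatorname{in}_m(x)\lhd\operatorname{in}_m(y)\qquad\text{for }|x|,|y|\le m.\tag{5}$$

The next lemma is a form of the fact that minimally unsatisfiable formulas have no nontrivial autarkies; see [K].

**Lemma 7.** *Let $A$ be an inclusion-minimal family covering $Q(p)$, and let $S=\operatorname{supp}A$. Let $p_S$ agree with $p$ on $S$ and vanish elsewhere. Then $A$ covers $Q(p_S)$, surrounds $p_S$, and satisfies $|A|\le2^{|S\setminus\operatorname{supp}p|}$.*

*Proof.* For $s\in A$, membership in $Q(s)$ depends only on the coordinates in $S$. This gives the first assertion and lets us assume $U=S$. Each member of $A$ covers a tope of $Q(p)$ covered by no other member, which gives the bound.

Fix $\sigma\in Q(p)$. Among the left sums $w$ of members of $A$ with $\sigma\in Q(w)$, allowing $w=0$, choose one with maximal support $T$. Suppose $T\neq S$. The members with support inside $T$ form a proper subfamily, so they fail to cover some $\tau\in Q(p)$. This remains true after changing $\tau$ to agree with $\sigma$ outside $T$.

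Choose $s\in A$ with $\tau\in Q(s)$. Then $\operatorname{supp}s\not\subseteq T$ and $\sigma\in Q(w\lhd s)$, contradicting maximality. Hence $T=S$ and $w=\sigma$. ∎

## 5. Proof of Theorem B

Put $\varphi(0)=0$ and $\varphi(f)=2^f$ for $f\ge1$. Then $\varphi(f)+\varphi(g)\le\varphi(f+g)$.

**Lemma 8.** *Suppose that $A$ surrounds $p$. Put $k=|\operatorname{supp}p|$ and $f=|\operatorname{supp}A|-k$. Then $p$ is surrounded by a subfamily with the same support as $A$ and at most $k+\varphi(f)$ members.*

*Proof.* Assume $U=\operatorname{supp}A$, put $P=\operatorname{supp}p$, and induct on $|U|$. If $U=\emptyset$, take the empty subfamily.

Otherwise each $\sigma\in Q(p)$ is a composition of $A$, and so extends the first nonzero term of that composition. Thus the nonzero members of $A$ cover $Q(p)$. Choose a minimal cover $A_1$ among them, with support $S\ne\emptyset$. By Lemma 7, $A_1$ surrounds $p_S$ and
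$$|A_1|\le 2^{|S\setminus P|}\le|S\cap P|+\varphi(|S\setminus P|).$$

The restriction of $A$ to $U\setminus S$ surrounds the restriction of $p$. By induction, so does the restriction of a subfamily $A_2$ whose support contains $U\setminus S$, where
$$|A_2|\le|P\setminus S|+\varphi(f-|S\setminus P|).$$
Each $\sigma\in Q(p)$ equals $a_1\lhd a_2$, where $a_1$ is a composition of $A_1$ agreeing with $\sigma$ on $S$, and $a_2$ is a composition of $A_2$ agreeing with $\sigma$ outside $S$. So $A_1\cup A_2$ has the required properties. ∎

*Proof of Theorem B.* By (1) and Proposition 3, there is $m\ge|\hat z|$ such that all vertices of $\operatorname{Box}(\hat z,m)$ lie in $L(\hat X)$. Write each vertex as a left sum, and let $Y$ be the finite set of nonzero terms that occur. Each $y\in Y$ is a positive multiple of a point of $\hat X$ and satisfies $|y|\le m$. By (1), it suffices to find $Y'\subseteq Y$ with $|Y'|\le2^d$ and $\hat z\in\operatorname{cone}Y'$.

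Put $U=\{i:m_i>0\}$ and $p=\operatorname{in}_m(\hat z)$. The vertices of $\operatorname{Box}(\hat z,m)$ are exactly the points $v\in[-m,m]$ for which $\operatorname{in}_m(v)$ has support $U$ and extends $p$. By (5), the family $\operatorname{in}_m(Y)$ has support $U$ and surrounds $p$.

No vertex has a negative $0$-th coordinate, so $m_0=1$ and $p_0=1$. In the notation of Lemma 8, we therefore have $f\le d$ and $k\le d+1-f$.

*Case $f<d$.* Lemma 8, (5) and Proposition 3 give a set $Y'$ with $\hat z\in\operatorname{cone}Y'$ and $|Y'|\le d+1-f+\varphi(f)$. For $f=0$ this bound is $d+1\le2^d$. For $1\le f<d$ it is at most $2^d$, because
$$2^d-2^f\ge2(d-f)\ge d-f+1.$$

*Case $f=d$.* The restriction of $\operatorname{in}_m(Y)$ to $\{1,\dots,d\}$ has full support and surrounds $0$. By Lemma 8 the same holds for some $Y'\subseteq Y$ with $|Y'|\le2^d$. Put $t=\max_{y\in Y'}y_0\in(0,1]$. By (5), every point $(t,\pm m_1,\dots,\pm m_d)$ is a left sum of all the members of $Y'$ in some order. So $\operatorname{cone}Y'$ contains $\{t\}\times\prod_{i=1}^d[-m_i,m_i]$. This box contains $t\hat z$, so $\hat z\in\operatorname{cone}Y'$. ∎

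## 6. Proof of Theorem C

A *split* in a family of sign vectors is a pair $(A,B)$ of disjoint subfamilies such that $A$ surrounds some composition of $B$. The family $B$ may be empty. The *support* of the split is $\operatorname{supp}A$.

**Proposition 9.** *Let $\mathcal F$ be a finite family of sign vectors on a set $U$ of size $u$.*

**(a)** *If $u\ge1$ and $\mathcal F$ consists of $2^u$ nonzero vectors, then $\mathcal F$ has a split with nonempty support.*

**(b)** *If every nonempty $V\subseteq U$ is touched by at least $2^{|V|}$ members, then $\mathcal F$ has a split $(A,B)$ with support $U$ and $|A|<2^{u+1}$.*

*Proof.* We induct on $u$. For $u=0$, statement (b) holds with $A=B=\emptyset$. Let $u\ge1$, and assume both statements for smaller sets.

**Proof of (a).** Suppose that at least $2^{u-1}$ members vanish at one coordinate. Then $u\ge2$, and we apply (a) to $2^{u-1}$ of them on the other coordinates. So assume that
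$$\text{each coordinate is touched by more than }2^{u-1}\text{ members.}\tag{6}$$
If $\mathcal F$ covers all topes, a minimal cover $A$ surrounds $0$ by Lemma 7, and $(A,\emptyset)$ is a split.

Otherwise the $2^u$ indicator functions of the sets $Q(s)$, $s\in\mathcal F$, lie in a space of dimension $2^u-1$. The positive and negative coefficients of a linear dependence give two disjoint nonempty subfamilies whose subcubes have the same union $\Omega$. (This is the usual proof of the two-family case of Lindström's theorem [Li].)

Let $Q(p)$ be a maximal subcube contained in $\Omega$. Since $\Omega$ misses a tope, $p\ne0$. Choose minimal covers $A$ and $B$ of $Q(p)$ inside the two subfamilies. By Lemma 7 and the maximality of $Q(p)$, both supports contain $\operatorname{supp}p$, and both families surround $p$.

If $\operatorname{supp}B\subseteq\operatorname{supp}A$, then $A$ surrounds any composition of $B$ that extends $p$, and we are done. The opposite inclusion is symmetric. So assume that neither support contains the other, and put
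$$G=U\setminus(\operatorname{supp}A\cup\operatorname{supp}B).$$
The set $\operatorname{supp}p$ and the two differences of the supports are nonempty and pairwise disjoint. Hence $|G|\le u-3$, and Lemma 7 gives $|B|\le2^{u-2}$.

By (6), we may apply (b) to the restrictions to $G$ of the members touching $G$. None of these members lies in $A\cup B$. We obtain disjoint subfamilies $B'$ and $A'$ of them, and a composition $a'$ of $A'$, such that:

- $|B'|<2^{|G|+1}\le2^{u-2}$;
- every tope on $G$ extending $a'|_G$ is the restriction of a composition of $B'$.

Put $B^*=B\cup B'$ and $A^*=\mathcal F\setminus B^*$. Since $|B^*|<2^{u-1}$, (6) shows that $A^*$ has support $U$. Let $c$ be a composition of $A^*\setminus A$ that begins with $a'$. Then $c$ is nonzero at every coordinate outside $\operatorname{supp}A$.

Choose a composition $b'$ of $B'$ that agrees with $c$ on $G$. Since $B$ surrounds $p$, there is a composition $b$ of $B$ that extends $p$ and agrees with $c$ on $\operatorname{supp}B\setminus\operatorname{supp}A$. Then $b^*=b\lhd b'$ is a composition of $B^*$ that extends $p$ and agrees with $c$ outside $\operatorname{supp}A$.

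Since $A$ surrounds $p$, every tope extending $b^*$ has the form $a\lhd c$ for a composition $a$ of $A$. So $A^*$ surrounds $b^*$, and $(A^*,B^*)$ is a split.

**Proof of (b).** Apply (a) to $2^u$ nonzero members. This gives a split $(A_1,B_1)$ with support $S\neq\emptyset$ and $|A_1|\le2^u$. The members touching $U\setminus S$ lie outside $A_1\cup B_1$, and their restrictions to $U\setminus S$ satisfy the hypothesis of (b). So they contain subfamilies $A_2,B_2$, with $|A_2|<2^u$, whose restrictions form a split with support $U\setminus S$.

Let $b_1$ and $b_2$ be the corresponding compositions of $B_1$ and $B_2$. A tope $\sigma$ extending $b_1\lhd b_2$ extends $b_1$ on $S$ and extends $b_2$ on $U\setminus S$. Hence $\sigma=a_1\lhd a_2$ for suitable compositions $a_1$ of $A_1$ and $a_2$ of $A_2$. So $(A_1\cup A_2,\,B_1\cup B_2)$ is the required split. ∎

To pass from points to sign vectors we use duality for optimal assignments, a standard tool of tropical linear algebra.

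*Proof of Theorem C.* Let $N=2^d+1$ and $x^1,\dots,x^N\in\mathbb R^d$. It suffices to find two disjoint index sets whose points have intersecting hulls. We induct on $d$, starting from the trivial case $d=0$. Write $[d]=\{1,\dots,d\}$.

If more than $2^{d-|V|}$ of the points vanish on some nonempty $V\subseteq[d]$, apply the induction hypothesis in that coordinate subspace. So assume that every nonempty $V\subseteq[d]$ is touched by at least $N-2^{d-|V|}$ points.

**Step 1: assigning points to coordinates.** Put $n_0=1$, $n_1=2$ and $n_i=2^{i-1}$ for $2\le i\le d$. Write $n(V)=\sum_{i\in V}n_i$. The $n_i$ sum to $N$, and
$$n(V)\ge2^{|V|}\qquad\text{for }\emptyset\ne V\subseteq[d].\tag{7}$$
For such $V$ it follows that
$$n(V)=N-1-n([d]\setminus V)\le N-2^{d-|V|}.$$
Every $\hat x^j$ touches $\{0\}$. Hence each $V\subseteq\{0,\dots,d\}$ is touched by at least $n(V)$ of the vectors $\hat x^j$. By Hall's theorem there is a map $\iota:[N]\to\{0,\dots,d\}$ with $|\iota^{-1}(i)|=n_i$ for all $i$ and $\hat x^j_{\iota(j)}\ne0$ for all $j$.

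**Step 2: scaling.** Choose such a map maximising $\sum_j\log|\hat x^j_{\iota(j)}|$. This is a transportation problem, whose linear relaxation is integral. Exponentiating an optimal dual solution gives positive numbers $\lambda_1,\dots,\lambda_N$ and $m_0,\dots,m_d$ with
$$\lambda_j|\hat x_i^j|\le m_i\quad\text{for all }i,j,\qquad\text{with equality if }i=\iota(j).\tag{8}$$
Renumber the points so that $\iota(N)=0$, and scale all the $\lambda_j$ and $m_i$ so that $m_0=1$. Then $\lambda_N=1$ and $t=\max_{j<N}\lambda_j\le1$. Dividing $\lambda_1,\dots,\lambda_{N-1}$ and $m_1,\dots,m_d$ by $t$ preserves (8). We may therefore assume that $\lambda_l=1$ for some $l<N$ as well.

**Step 3: the partition.** Let $s^j$ be the restriction of $\operatorname{in}_m(\lambda_j\hat x^j)$ to $[d]$. By (7) and (8), the family $s^1,\dots,s^{N-1}$ satisfies the hypothesis of Proposition 9(b). So it has a split $(A,B)$ with support $[d]$. We regard $A$ and $B$ as sets of indices.

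A split with full support remains a split when a new vector is added to either side: append that vector at the end of the compositions. Add $l$ to $A$ if it is unused, and then add $N$ to the side not containing $l$. Now each side contains an index with $\lambda_j=1$.

Let $b$ be a composition of $B$ surrounded by $A$. The left sum of the $\lambda_j\hat x^j$, $j\in B$, in the same order has $0$-th coordinate $1$. Call it $\hat z$. By (1), $z\in\operatorname{conv}\{x^j:j\in B\}$.

By (5), $\operatorname{in}_m(\hat z)=(1,b)$. So the vertices of $\operatorname{Box}(\hat z,m)$ are the points $(1,\sigma_1m_1,\dots,\sigma_dm_d)$ with $\sigma\in Q(b)$. Each such $\sigma$ is a composition of $A$. By (5) again, each vertex is a left sum of the $\lambda_j\hat x^j$, $j\in A$. Proposition 3 and (1) give $z\in\operatorname{conv}\{x^j:j\in A\}$. This proves the Radon statement.

**Step 4: the Helly statement.** We use the classical argument of Radon and Levi [Le]. Let $C_1,\dots,C_M$ be TC-convex with $M>2^d$, and suppose that every $M-1$ of them meet. Choose $x^j\in\bigcap_{i\ne j}C_i$ for each $j$, and partition these points into two parts whose hulls share a point $z$. For each $i$, the part not containing the index $i$ lies in $C_i$, so $z\in C_i$. Induction on $M$ finishes the proof. ∎

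## 7. Sharpness

The cube of [LS, Example 3.25] shows that all three bounds are optimal. For $\sigma\in\{\pm1\}^d$ consider the closed halfspace
$$H_\sigma=\{x:\hat x\in H(-1,-\sigma)\}=\Bigl\{x:\ \max_i(\sigma_ix_i)^-\ge\max\bigl(1,\ \max_i(\sigma_ix_i)^+\bigr)\Bigr\}.$$
It contains every point of $\{\pm1\}^d$ except $\sigma$, and it contains no point $z$ with $\sigma z\ge0$. Thus, if $Y\subseteq\{\pm1\}^d$, $z\in\operatorname{conv}Y$ and $\sigma z\ge0$, then $\sigma\in Y$. This has three consequences.

- The origin lies in $\operatorname{conv}\{\pm1\}^d$ by (C2), but in the hull of no proper subset.
- Disjoint subsets of $\{\pm1\}^d$ have disjoint hulls.
- The $2^d$ halfspaces $H_\sigma$ have no common point, although any $2^d-1$ of them do.

Hence the Carathéodory and Helly numbers of TC-convexity in dimension $d$ equal $2^d$, and its Radon number equals $2^d+1$.

## References

[AAGS] M. Akian, X. Allamigeon, S. Gaubert, S. Sergeev, *Signed tropicalization of polar cones*, arXiv:2305.05637.

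[CGQS] G. Cohen, S. Gaubert, J.-P. Quadrat, I. Singer, *Max-plus convex sets and functions*, arXiv:math/0308166.

[GK] S. Gaubert, R. D. Katz, *The tropical analogue of polar cones*, arXiv:0805.3688.

[GM] S. Gaubert, F. Meunier, *Carathéodory, Helly and the others in the max-plus world*, Discrete Comput. Geom. 43 (2010).

[K] O. Kullmann, *Investigations on autark assignments*, Discrete Appl. Math. 107 (2000).

[Le] F. W. Levi, *On Helly's theorem and the axioms of convexity*, J. Indian Math. Soc. 15 (1951).

[Li] B. Lindström, *A theorem on families of sets*, J. Combin. Theory Ser. A 13 (1972).

[LS] G. Loho, M. Skomra, *Signed tropical halfspaces and convexity*, arXiv:2206.13919 (revised version).

[LV] G. Loho, L. A. Végh, *Signed tropical convexity*, ITCS 2020, LIPIcs 151, 24:1–24:35.

[MS] J. Maxwell, B. Smith, *Convex geometry over ordered hyperfields*, arXiv:2301.12760.
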